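\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability for all times in stochastic Nagumo equations]
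{Stability for all times of travelling waves in stochastic Nagumo equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The travelling wave of the Nagumo equation with multiplicative noise is shown to be stable in mean square, uniformly in time and for arbitrarily large initial perturbations, if the variance of the noise is at most a constant times the wave speed. This threshold has the optimal order as the speed tends to zero. For translation invariant noise we deduce that there is a unique stationary random wave with a deterministic speed. For nondegenerate trace-class noise of any strength the solution converges almost surely to a translate of the deterministic wave, provided that this wave moves.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper establishes the stability of the Nagumo front under multiplicative noise on the whole time axis. We study the It\^o equation
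\begin{equation}\label{SN}
dv=\big[\nu v_{xx}+b\,v(1-v)(v-a)\big]\,dt+\sigma(v)\,dW,\qquad x\in\R,
\end{equation}
with $\nu,b>0$ and $a\in(0,1)$, for front-like solutions with values in $[0,1]$. As in the work of Stannat \cite{St1}, $\sigma$ is Lipschitz and vanishes at $0$ and $1$, and the variance of $W(1,x)$ is bounded by a constant $M$. The strength of the noise is measured by $\eps^2=M\Lip_\sigma^2$.

\smallskip\noindent
The existing stability theory for \eqref{SN} follows the solution up to its exit time $T$ from a small neighbourhood of the translates of the wave. Stannat \cite{St1,St2} introduced a phase of gradient type and proved a functional inequality that makes the $L^2$-distance a local Lyapunov function. We use both. Other local descriptions are given in \cite{IM,KS,HH1}. Theorem 3.1 of \cite{St1} asserts that $\PP(T<\infty)$ is at most a constant times the sum of $\eps^2$ and the squared initial distance. This cannot hold as stated (Proposition \ref{propExit}). Hamster and Hupkes \cite{HH2} proved that $T$ is exponentially large in $1/\eps$, and van den Bosch, Hamster and Hupkes \cite{BHH} expanded the speed and shape of the wave conditionally on the solution staying near it. The results for infinite times that we know of concern other kinds of noise. Tribe and Woodward \cite{TW} construct stationary waves by stochastic ordering when the noise is one Brownian motion, constant in space. For Wright--Fisher white noise see \cite{MMR}, and \cite{EFHP} for the small noise limit.

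\smallskip\noindent
We follow the solution beyond $T$ and obtain three results for $a\ne\frac12$.
\begin{enumerate}[(1)]
\item Let $\eps^2\le\gamma b|1-2a|$, where $\gamma>0$ is uniform for $a$ in compact subsets of $(0,1)$. For every covariance, the mean square distance to the phase-adapted wave is bounded at all times by $C\eps^2$ plus an exponentially decaying term (Theorem \ref{thUniform}). The factor $|1-2a|$ is optimal: above a constant multiple of this threshold the distance can tend to infinity (Proposition \ref{propSharp}).
\item For injective trace-class covariance, the solution converges almost surely in $L^2$ to a translate of the deterministic wave. Neither the noise nor the initial $L^2$-perturbation has to be small. Injectivity can be dropped if $\eps^2<\frac b3(a\wedge(1-a))|1-2a|$, or if $\sigma$ and the correlations are nonnegative (Theorem \ref{thTrace}).
\item For translation invariant noise below a threshold as in (1), the solution seen from its phase converges in law to a unique stationary wave. The phase satisfies a strong law of large numbers and a central limit theorem, without conditioning (Theorem \ref{thErgodic}).
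\end{enumerate}

\smallskip\noindent
The main new tool is an exact identity for weighted integrals of $v^3$ and $(1-v)^3$, which holds arbitrarily far from the wave. Its dissipation term is a weighted square of the shape defect function of An, Henderson and Ryzhik \cite{AHR}, who use that function in energy and entropy arguments for deterministic fronts. The identity defines a left and a right edge of the front. Their distance never increases without noise, and the noise adds a drift of at most $C\eps^2$. Functional inequalities then show that a wide front contracts at a rate proportional to the wave speed.

\smallskip\noindent
Section \ref{secDet} develops the method without noise, and Section \ref{secStoch} proves (1)--(3). Section \ref{secOpt} contains the counterexamples and lists the cases left open. The functional inequalities are proved in Section \ref{secFI}.

\section{The deterministic case}\label{secDet}

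\noindent
Rescaling space by $\sqrt{b/2\nu}$ and time by $b/2$ reduces \eqref{SN} to $\nu=1$, $b=2$ and replaces $\eps^2$ by $2\eps^2/b$. The reflection $v\mapsto1-v(-\,\cdot)$ exchanges $a$ and $1-a$. So we take $\nu=1$, $b=2$ and, except in Proposition \ref{propExit}, $a_0\le a<\frac12$ for a fixed $a_0>0$. Put
$$
c=1-2a,\qquad\lambda_\pm=1\pm c,\qquad f_\lambda(p)=p(1-p)(2p-2+\lambda),\qquad f=f_{\lambda_+}.
$$
The Nagumo equation becomes
\begin{equation}\label{Nag}
v_t=v_{xx}+f(v),
\end{equation}
and $1-v$ solves the same equation with $f_{\lambda_-}$ in place of $f$. The travelling wave is $\phi(x+ct)$ with $\phi(x)=(1+e^{-x})^{-1}$. We write $\phi_z=\phi(\cdot-z)$.

Let $H=L^2(\R)$, with norm $\|\cdot\|$, and $V=H^{1,2}(\R)$. Set
$$
\|u\|_*^3=\int|u|^3\big(e^{-\lambda_+x}+e^{\lambda_-x}\big)\,dx,
$$
$$
\cS=\{v\in\phi+H:0\le v\le1\},\qquad\cS_*=\{v\in\cS:\|v-\phi\|_*<\infty\}.
$$
H\"older's inequality gives $\|u\|\le C\|u\|_*$. Solutions are variational, that is, $v-\phi\in C([0,T];H)\cap L^2([0,T];V)$ for all $T$. We put $u_0=v(0)-\phi$.

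By \cite[Theorem 2.3]{St1} there are $\kappa_*,C_*>0$, depending only on $a_0$, such that
\begin{equation}\label{gap}
\int\big(-u_x^2+f'(\phi)u^2\big)\,dx\le-\kappa_*\|u\|_V^2+C_*\langle u,\phi'\rangle^2,\qquad u\in V.
\end{equation}
Fix $m\ge C_*$. The phase of \cite{St1}, written as a position, is the solution of
\begin{equation}\label{phase}
\dot z=-c-G,\qquad G=m\langle\tu,\phi_z'\rangle=m\Big(\int v\phi_z'\,dx-\frac12\Big),\qquad\tu=v-\phi_z,
\end{equation}
with $z(0)=0$ unless stated otherwise. It exists for all times, and $|G|\le m/2$. Unless stated otherwise, $C$ and $\kappa$ denote positive constants that depend only on $a_0$ and $m$. In particular, they are uniform as $c\downarrow0$.

We have $\tu_t=\tu_{xx}+f(v)-f(\phi_z)-G\phi_z'$. Also, $\int|\tu|^3\,dx$ is bounded both by $\|\tu\|\|\tu\|_V^2$ and by $\|\tu\|^2$. Hence \eqref{gap} gives a constant $\rho_0>0$ with
\begin{equation}\label{energy}
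\frac d{dt}\|\tu\|^2\le-\kappa_*\|\tu\|_V^2+C\|\tu\|^2\,1_{\{\|\tu\|>\rho_0\}}.
\end{equation}

\medskip\noindent
To control the last term we introduce the following functionals. Let $\lambda\in(0,2)$, and let $(s,\omega)$ be one of the pairs
$$
(1,e^{-\lambda x}),\qquad(-1,e^{\lambda x}),\qquad\big(\tanh(x-\xi),\sech^\lambda(x-\xi)\big).
$$
In each case $s'=1-s^2$ and $\omega'=-\lambda s\omega$. For $p:\R\to[0,1]$ define
$$
I=\int p^3\omega\,dx,\quad\mu(dx)=\frac{p^3\omega}I\,dx,\quad w=p_x-s\,p(1-p),\quad\cD=\frac1I\int pw^2\omega\,dx.
$$
Whenever $w$ appears we assume $p\in H^{1,2}_{loc}$. We write $\mu(g)=\int g\,d\mu$, and note that $\int p^2|w|\omega\,dx\le I\sqrt\cD$.

\begin{proposition}\label{propId}
If $0<I<\infty$ and $\cD<\infty$, then
$$
\frac1I\int\big(-p_x(3p^2\omega)_x+3p^2f_\lambda(p)\omega\big)\,dx=\lambda(\lambda-1)-6\cD+\mu\big((1-s^2)P_\lambda(p)\big),
$$
where $P_\lambda(p)=(\lambda-1)(2-\lambda)+3(3-\lambda)p-6p^2$.
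\end{proposition}

\begin{proof}
The definition of $w$ gives
$$
-p_x(3p^2\omega)_x=-6pw^2\omega-s\omega(4p^3-3p^4)_x+6s^2p^3(1-p)^2\omega-(p^3)_x\omega'.
$$
Integrate the second and the last term by parts. There are no boundary terms, because the products belong to $H^{1,1}(\R)$. The left hand side of the assertion becomes $-6\cD$ plus the $\mu$-integral of
$$
(1-s^2-\lambda s^2)(4-3p)+6s^2(1-p)^2+\lambda^2s^2-\lambda(1-s^2)+3(1-p)(2p-2+\lambda).
$$
This expression is affine in $s^2$. It equals $\lambda(\lambda-1)$ at $s^2=1$ and $\lambda(\lambda-1)+P_\lambda(p)$ at $s=0$.
\end{proof}

\noindent
We use the subscripts $A$, $B$ and $\xi$ for the three choices
$$
(p,\lambda,s)=(v,\lambda_+,1),\qquad(1-v,\lambda_-,-1),\qquad(1-v,\lambda_-,\tanh(\cdot-\xi)),
$$
and define for $v\in\cS_*$
$$
A=-\frac1{\lambda_+}\log\frac{I_A(v)}{I_A(\phi)},\quad B=\frac1{\lambda_-}\log\frac{I_B(v)}{I_B(\phi)},\quad R=B-A,\quad\ell_\xi=-\frac1{\lambda_-}\log I_\xi(v).
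$$
We call $A$ and $B$ the edges and $R$ the width of the front. For $v=\phi_z$ both edges equal $z$. The number $\ell_\xi$ is defined on all of $\cS$ and is $1$-Lipschitz in $\xi$. It measures the radius of the interval around $\xi$ on which $v$ is close to $1$.

The set $\cS_*$ is invariant under \eqref{Nag}, and the dissipations $\cD$ are locally integrable in time. To see this, replace $\omega$ by $\omega_n=\omega/(1+\omega/n)$, use $|\omega_n''|\le C\omega_n$ and Gronwall's lemma, and let $n\to\infty$. Proposition \ref{propId} therefore computes $\frac d{dt}\log I$ for almost every $t$.

\begin{lemma}\label{lemWidth}
For $v\in\cS_*$ we have $R\ge0$ and $\|v-\phi_A\|\le C(e^R-1)^{1/3}$.
\end{lemma}

\begin{proof}
Translate so that $A=0$, and let $u=v-\phi$. Then
$$
v^3-\phi^3\ge3\phi^2u+|u|^3,\qquad(1-v)^3-(1-\phi)^3\ge-3(1-\phi)^2u+|u|^3.
$$
Multiply by the two weights, add and integrate. The linear terms cancel, because $\phi^2e^{-\lambda_+x}=(1-\phi)^2e^{\lambda_-x}$. Hence $\|u\|_*^3\le I_B(\phi)(e^{\lambda_-R}-1)$.
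\end{proof}

\begin{theorem}\label{thFI}
There are $\delta_1\in(0,1]$ and $C_1\ge1$, depending only on $a_0$, with the following properties.
\begin{enumerate}[(i)]
\item Let $s=\tanh(\cdot-\xi)$, $2a_0\le\lambda\le\frac32$, $p\not\equiv0$ and $\ell=-\lambda^{-1}\log I$. Then
$$
9\mu\big((1-s^2)p\big)\le3\cD+Ce^{-2\ell},\qquad\mu(1-s^2)\le C\big(\sqrt\cD+e^{-\ell}\big).
$$
\end{enumerate}
Moreover, for all $v\in\cS_*\cap(\phi+V)$ and $\xi\in\R$:
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item If $L\ge0$ and $\cD_A\le\delta_1e^{-2\lambda_+L}$, then $\ell_{A+L}\ge L-C_1$.
\item If $\cD_B\le\delta_1$, then $\ell_\xi\le|B-\xi|+C_1$.
\item If $\ell_\xi\ge C_1$, then $\xi-\ell_\xi\ge A-C_1$.
\item If $0<r\le R\le R_0$, then $\cD_A+\cD_B\ge\delta(r,R_0,a_0)>0$.
\end{enumerate}
\end{theorem}

\noindent
We prove this in Section \ref{secFI}. Since $P_{\lambda_-}(p)\le9p$, Proposition \ref{propId} and (i) give
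\begin{equation}\label{drifts}
\dot A\ge-c+3\cD_A,\qquad\dot B\le-c-3\cD_B,\qquad\dot\ell_\xi\ge c-Ce^{-2\ell_\xi}.
\end{equation}
So the width never increases. If it decreases very slowly, then by (ii) there is a long interval next to the left edge on which $v$ is close to $1$. This interval grows until it reaches the right edge. The next proof turns this description into a Lyapunov function.

\subsection{Global stability in the deterministic case}

Global exponential stability of the front goes back to Fife and McLeod \cite{FM}. We need a proof that has explicit dependence on $c$ and is compatible with It\^o's formula.

\begin{theorem}\label{thDet}
There is $k=k(a_0)\ge2$ such that every solution of \eqref{Nag} with $v(0)\in\cS_*$ satisfies
$$
\|\tu(t)\|^2\le Ce^{-\kappa ct}\big(\|u_0\|_*^2+\|u_0\|_*^k\big),\qquad t\ge0.
$$
\end{theorem}

\begin{proof}
Fix $\theta\ge2$, on which $C$ and $\kappa$ may depend. Only $\theta=2$ is needed here. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Put $F_{r,\theta}(x)=e^{\theta x}\zeta(x/r)$, so that $F_{r,\theta}'\ge\theta F_{r,\theta}$.

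\smallskip\noindent
\emph{Step 1: the phase.} Let $Z_1=z-A$, $Z_2=B-z$ and $Z=Z_1\vee Z_2$. Since $Z_1+Z_2=R\ge0$, we have $|Z_i|\le Z$ and $R\le2Z$. Lemma \ref{lemWidth} gives
\begin{equation}\label{uZ}
\|\tu\|\le C(e^{2Z}-1)^{1/3}.
\end{equation}
Choose $\rho\in(0,1]$ such that $Z\le2\rho$ implies $\|\tu\|\le\rho_0$, and put
$$
\cW=F_{\rho,\theta}(Z_1)+F_{\rho,\theta}(Z_2).
$$
The last term in \eqref{energy} is then at most $C\cW$.

By \eqref{drifts}, $\dot Z_1\le-G$ and $\dot Z_2\le G$. We claim that there are $r\in(0,\rho/4)$ and $C_2$ with
\begin{equation}\label{Zdrift}
\dot Z_i\le-\kappa\qquad\text{if $Z_i\ge\rho$ and either $R\le2r$ or $Z_i\ge R+C_2$.}
\end{equation}
If $R\le2r$, then $G=m\langle\phi_A-\phi_z,\phi_z'\rangle+O(r^{1/3})$. The scalar product is a strictly increasing function of $z-A$ that vanishes at $0$. Here $z-A\ge\rho$ if $i=1$, and $z-A\le-\rho/2$ if $i=2$. This settles the first case for small $r$. In the second case $z-B\ge C_2$ if $i=1$, and $A-z\ge C_2$ if $i=2$. By the definition of the edges, $v(\cdot+z)$ is then close in $L^3_{loc}$ to $1$ or to $0$, respectively, uniformly as $C_2\to\infty$. So $G$ is close to $m/2$ or to $-m/2$. This proves \eqref{Zdrift}.

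In the remaining cases either $F_{\rho,\theta}'(Z_i)=0$, or $R>2r$ and $F'_{\rho,\theta}(Z_i)\le Ce^{\theta R}$. Therefore
\begin{equation}\label{Wdrift}
\dot\cW\le-\kappa\cW+Ce^{\theta R}1_{\{R>2r\}}.
\end{equation}

\smallskip\noindent
\emph{Step 2: waiting and growth periods.} Let $\underline\ell=\frac12\log\frac1c+C_3$. We choose $C_3\ge C_1$ so large that $\dot\ell_\xi\ge c-\delta_1c/4$ whenever $\ell_\xi\ge\underline\ell$. Put $L=\underline\ell+1+C_1$ and $R_0=4C_1+3$.

We divide the time axis into periods of two kinds, starting with a \emph{waiting period}. It ends as soon as
$$
R\ge R_0\qquad\text{and}\qquad\ell_{A+L}\ge\underline\ell+1.
$$
At that time we freeze $\xi=A+L$ and begin a \emph{growth period}. During it we write $\ell=\ell_\xi$ and $g=\xi-\ell-A$. It ends as soon as $\ell=\underline\ell$ or $g=R-C_1$, and then a new waiting period begins. At the start of a growth period $\ell\ge\underline\ell+1$ and $g\le C_1\le R-C_1-1$. By uniform continuity, a bounded time interval contains only finitely many periods.

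Consider a waiting period. If $R\ge R_0$, then $\ell_{A+L}<L-C_1$. Theorem \ref{thFI}(ii) gives $\cD_A>\delta_1e^{-2\lambda_+L}\ge\kappa c^{1+c}$, and $c^c\ge e^{-1/e}$. Together with (v) we obtain
\begin{equation}\label{Rdrift}
\dot R\le-\kappa\quad\text{if }r\le R\le R_0,\qquad\dot R\le-\kappa c\quad\text{if }R\ge R_0.
\end{equation}

Now consider a growth period. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Define
$$
\Psi_1=R-(\ell-\underline\ell),\qquad\Psi_2=\tfrac14R+\tfrac34g+\tfrac14\chi(B-\xi-\ell+C_1+1)+C_1.
$$
By \eqref{drifts},
$$
\dot\Psi_1\le-c+\tfrac14\delta_1c,\qquad\dot\Psi_2\le-\tfrac12c\chi'-\tfrac34\cD_B+\tfrac14\delta_1c.
$$
If $\chi'<1$, then $B-\xi<\ell-C_1$. Also $\xi-B<\ell-C_1$, because $g<R-C_1$. In this case (iii) gives $\cD_B>\delta_1$. Thus in all cases
\begin{equation}\label{Psidrift}
\dot\Psi_i\le-\tfrac14\delta_1c,\qquad i=1,2.
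\end{equation}

\smallskip\noindent
\emph{Step 3: the Lyapunov function.} Set
$$
\cV=\begin{cases}F_{r,4\theta}(R)&\text{in waiting periods,}\\e^{4\theta\Psi_1}+e^{4\theta\Psi_2}&\text{in growth periods.}\end{cases}
$$
At the start of a growth period $\Psi_1\le R-1$ and $\Psi_2\le\frac12R+2C_1+\frac14\le R-1$. At its end $\Psi_1\vee\Psi_2\ge R$. Hence $\cV$ has only downward jumps. During a growth period (iv) gives $g\ge-C_1$, so $\Psi_2\ge R/4$. Thus $\cV\ge e^{\theta R}1_{\{R>2r\}}$ at all times. Combining \eqref{energy} and \eqref{Wdrift}--\eqref{Psidrift}, we find
\begin{equation}\label{system}
d\cV\le-\kappa c\cV\,dt,\qquad\dot\cW\le-\kappa\cW+C\cV,\qquad\frac d{dt}\|\tu\|^2\le-\kappa\|\tu\|^2+C\cW.
\end{equation}
Solving these inequalities in turn shows, with a smaller $\kappa$, that $\cV+\cW+\|\tu\|^2$ is at most $Ce^{-\kappa ct}$ times its initial value. Finally, $\cV(0)+\cW(0)\le3e^{8\theta Z(0)}1_{\{Z(0)>r/2\}}$, and Minkowski's inequality gives $Z(0)\le\frac3{\lambda_-}\log(1+C\|u_0\|_*)$.
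\end{proof}

\section{Stochastic stability}\label{secStoch}

\noindent
Let $(\beta_n)$ be independent $(\cF_t)$-Brownian motions and $(e_n)$ measurable functions on $\R$. We consider
\begin{equation}\label{SNag}
dv=[v_{xx}+f(v)]\,dt+\sigma(v)\,dW,\qquad W(t,x)=\sum_ne_n(x)\beta_n(t).
\end{equation}
The covariance operator $Q$ has the kernel $q(x,y)=\sum_ne_n(x)e_n(y)$. We write $q(x)=q(x,x)$ and assume that
$$
\sigma\text{ is Lipschitz},\qquad\sigma(0)=\sigma(1)=0,\qquad M=\sup_xq(x)<\infty.
$$
The constant $M$ is called $M_{\sqrt Q}$ in \cite{St1}. The operator $Q$ is of trace class exactly when $\int q(x)\,dx<\infty$, which we do not yet require. Recall that $\eps^2=M\Lip_\sigma^2$.

The noise coefficient is Lipschitz in the Hilbert--Schmidt norm, and
\begin{equation}\label{HS}
\sum_n\|\sigma(v)e_n\|^2=\int q\sigma(v)^2\,dx\le2\Lip_\sigma^2\int q(x)\big(\tu^2+e^{-2|x-z|}\big)\,dx.
\end{equation}
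As in \cite{St1}, \cite[Theorem 1.1]{LR} gives a unique variational solution, which is a strong Markov process. It\^o's formula holds for integral functionals of the solution \cite{Kr}. Applied to squared norms of positive parts, it shows in the usual way that $\cS$ is invariant and that solutions driven by the same noise remain ordered. We define $z$ and $\tu$ pathwise by \eqref{phase}. The symbol $M_t$ stands for a continuous local martingale with $M_0=0$ that may change from line to line.

Put $S=\sigma(v)/p$ for $p=v$ or $p=1-v$, so that $|S|\le\Lip_\sigma$. The truncation of the weights used in Section \ref{secDet} shows that $\cS_*$ is invariant and that $\log I$ is a continuous semimartingale. Its drift is the expression in Proposition \ref{propId} plus
\begin{equation}\label{ItoTerm}
3\mu(qS^2)-\frac92\sum_n\mu(Se_n)^2\le3\eps^2.
\end{equation}
Its quadratic variation has the rate $9\sum_n\mu(Se_n)^2\le9\eps^2$. Both bounds hold for every shape of the solution.

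\begin{theorem}\label{thUniform}
There is $\gamma=\gamma(a_0,m)>0$ such that, if $\eps^2\le\gamma c$ and $v(0)\in\cS_*$, then
$$
\E\|v(t)-\phi_{z(t)}\|^2\le Ce^{-\kappa ct}\big(\|u_0\|_*^2+\|u_0\|_*^k\big)+C\eps^2\qquad\text{for all }t\ge0.
$$
For each $\theta\ge2$, with $\gamma$ and $C$ depending also on $\theta$,
\begin{equation}\label{moments}
\sup_{t\ge0}\E e^{\theta Z(t)}\le Ce^{8\theta Z(0)},\qquad Z=(z-A)\vee(B-z).
\end{equation}
\end{theorem}

\begin{proof}
We construct $\cV$ and $\cW$ pathwise as in the proof of Theorem \ref{thDet}. The periods begin and end at stopping times, and the centre $\xi$ of a growth period is known at its start.

By \eqref{ItoTerm}, the drifts of $A$, $B$ and $\ell_\xi$ satisfy \eqref{drifts} up to an error $3\eps^2/\lambda_-$. Let $X$ be one of $Z_1,Z_2,R,\Psi_1,\Psi_2$. Its quadratic variation has rate at most $C\eps^2$. Since $\chi''$ is bounded, its drift satisfies \eqref{Zdrift}, \eqref{Rdrift} or \eqref{Psidrift} up to an error $C\eps^2$.

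Since $\zeta'\ge0$, Taylor's formula gives $(\zeta'')^2\le2\|\zeta'''\|_\infty\zeta'$. So $F=F_{\rho,\theta}$ and $F=F_{r,4\theta}$ satisfy
$$
|F''|\le CF'+C\sqrt{F'}\,1_J,
$$
where $J=[\rho,2\rho]$ and $J=[r,2r]$, respectively. The same holds for $F(x)=e^{4\theta x}$ with $J=\emptyset$. Suppose that the deterministic bound on $\dot X$ is $-\delta$. In all cases $\delta\ge\kappa c$. For small $\gamma$, the drift of $F(X)$ is therefore at most
$$
(-\delta+C\eps^2)F'(X)+C\eps^2\sqrt{F'(X)}\,1_J(X)\le-\frac\delta2F'(X)+\frac{C\eps^4}\delta1_J(X).
$$
When $X\in J$, we have $\delta\ge\kappa$ by \eqref{Zdrift} and \eqref{Rdrift}, so the last term is at most $C\eps^4$. In the cases not covered by \eqref{Zdrift}, the values of $F_{\rho,\theta}$ and its first two derivatives at $Z_i$ are bounded by $C\cV$. Using also \eqref{HS}, we obtain in place of \eqref{system}
\begin{equation}\label{stochSystem}
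\begin{aligned}
d\cV&\le(C\eps^4-\kappa c\cV)\,dt+dM_t,\\
d\cW&\le(C\eps^4-\kappa\cW+C\cV)\,dt+dM_t,\\
d\|\tu\|^2&\le(C\eps^2-\kappa\|\tu\|^2+C\cW)\,dt+dM_t.
\end{aligned}
\end{equation}
Multiply each line by its exponential integrating factor, localize, and remove the localization by Fatou's lemma. Taking the lines in turn gives
\begin{equation}\label{Ebound}
\E(\cV+\cW+\|\tu\|^2)(t)\le Ce^{-\kappa ct}(\cV+\cW+\|\tu\|^2)(0)+C\eps^2+C\eps^4/c.
\end{equation}
Since $\eps^4/c\le\gamma\eps^2$ and $e^{\theta Z}\le C+\cW$, both assertions follow from the bounds on the initial values in the proof of Theorem \ref{thDet}.
\end{proof}

\subsection{Trace-class noise}

Noise of trace class is weak far from the origin, so a moving front can leave it behind. We show that this happens with probability one.

\begin{theorem}\label{thTrace}
Let $0<c<1$ and let $Q$ be of trace class. Assume one of the following conditions:
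\begin{enumerate}[(a)]
\item $3\eps^2<c(1-c)$;
\item $Q$ is injective;
\item $\sigma\ge0$ on $[0,1]$ and $q(x,y)\ge0$ for all $x,y$.
\end{enumerate}
Then for every $v(0)\in\cS$ there is a real random variable $z_\infty$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\|v(t)-\phi(\cdot+ct-z_\infty)\|=0\qquad\text{almost surely.}
\end{equation}
\end{theorem}

\noindent
In this subsection constants may also depend on $c$, $Q$ and $\sigma$. We say that a solution \emph{converges} on the event that the limit in \eqref{conv} holds for some $z_\infty$. The proof needs three lemmas. The first one uses none of (a)--(c).

\begin{lemma}\label{lemLocal}
For each $\eta>0$ there are $\delta,Y>0$ with the following property. Let $v(0)\in\cS$, $|z_0|\ge Y$ and $\|v(0)-\phi_{z_0}\|\le\delta$, and start the phase at $z_0$. Let $\tau\le\infty$ be the first time at which $z=Y$. Then with probability at least $1-\eta$ we have $\|\tu\|\le\eta$ and $\dot z\le-c/2$ up to time $\tau$, and in the case $z_0\le-Y$ the solution converges.
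\end{lemma}

\begin{proof}
We may take $\eta\le\rho_0$ so small that $\|\tu\|\le\eta$ implies $\dot z\le-c/2$. We stop all processes at $\tau$ or when $\|\tu\|$ reaches $\eta$. Until then $|z|\ge Y$.

Let $p=v$ if $z_0>0$ and $p=1-v$ if $z_0<0$. Let $\psi_0(x)=\sech(\alpha x)$ with $\alpha=\sqrt{\lambda_-/2}$. The linear functional $J=\int p\psi_0\,dx$ has no It\^o correction. Since $\psi_0''\le\alpha^2\psi_0$ and $f_{\lambda_\pm}(p)\le-\lambda_-p+4p^2$,
$$
dJ\le\big(-\alpha^2J+C\|\tu\|^2+Ce^{-\alpha|z|}\big)\,dt+dM_t.
$$
The embedding of $V$ into $L^2(q\,dx)$ is compact, because $q\in L^1$. For each $\eta'>0$ we therefore have
$$
\int q\tu^2\,dx\le\eta'\|\tu\|_V^2+C_{\eta'}\Big(\int|\tu|\psi_0\,dx\Big)^2\le\eta'\|\tu\|_V^2+C_{\eta'}'\|\tu\|\big(J+e^{-\alpha|z|}\big).
$$
Define the integrable function $j(y)=e^{-\alpha|y|}+\int q(x)e^{-2|x-y|}\,dx$. By \eqref{energy} and \eqref{HS},
$$
d\|\tu\|^2\le\big(-\kappa\|\tu\|^2+C\|\tu\|J+Cj(z)\big)\,dt+dM_t.
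$$
Let $N(z)=K\int_{-\infty}^zj(y)1_{\{|y|\ge Y\}}\,dy$ with a large constant $K$. Then $dN(z)\le-\frac12Kcj(z)\,dt$, and $\sup N\to0$ as $Y\to\infty$. We may thus assume that
$$
X=\big(\delta^2+\|\tu\|^2+N(z)\big)^{1/2}\le2\eta.
$$
Concavity of the square root gives $dX\le(-\frac\kappa{4\eta}\|\tu\|^2+CJ)\,dt+dM_t$, with constants independent of $\eta$. Choose first $K'$ and then $K$ large, and then $\eta$ small. The nonnegative process $X+K'J+N(z)$ then has drift at most $-\|\tu\|^2$. Its initial value tends to $0$ as $\delta\to0$ and $Y\to\infty$. The maximal inequality for supermartingales gives the first assertion.

Now let $z_0\le-Y$. On the event that we never stop, we also obtain $\int_0^\infty(\|\tu\|^2+j(z))\,dt<\infty$ almost surely. The drift of $\|\tu\|^2$ is at most $C(\|\tu\|^2+j(z))$. So $\|\tu\|^2$ has a limit, which must be $0$. The function $\psi=e^{-cx}\phi'\in V$ solves $\psi''+c\psi'+f'(\phi)\psi=0$. Hence
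$$
d\langle\tu,\psi(\cdot-z)\rangle=\big(-G\langle\phi',\psi\rangle+O(\|\tu\|^2)\big)\,dt+dM_t,
$$
with $d\langle M\rangle_t\le C(\|\tu\|^2+j(z))\,dt$. It follows that $z(t)+ct=z_0-\int_0^tG\,ds$ has a limit.
\end{proof}

\begin{lemma}\label{lemSupport}
Assume (b) or (c), and let $T,\delta,K_0>0$. There is $p_0>0$ such that, for all $v(0)\in\cS$ with $\|u_0\|\le K_0$,
$$
\PP\big(\|(\bar v(T)-v(T))_+\|\le\delta\big)\ge p_0.
$$
Here $\bar v$ solves \eqref{Nag} with $\bar v(0)=v(0)$.
\end{lemma}

\begin{proof}
For each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{Ehrling}
\int qg^2\,dx\le\eta\|g\|_V^2+C_\eta\langle Qg,g\rangle
\end{equation}
for all $g\in V$ in case (b), and for all nonnegative $g\in V$ in case (c). Otherwise, compactness would give such a $g$ with $\langle Qg,g\rangle=0$ and $\int qg^2\,dx>0$. This contradicts (b). Under (c), the kernel of $Q$ would vanish almost everywhere on $\{g>0\}^2$. Then all $e_n$ would vanish almost everywhere on $\{g>0\}$, again a contradiction.

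For large $N$ put $h=(\bar v-v)_+$, $\vartheta(x)=1\wedge e^{|x|-N}$ and
$$
\cH=\int(2Nh^4+\vartheta h^2)\,dx,\qquad g=\sigma(v)(8Nh^3+2\vartheta h).
$$
Then $\|h\|^2\le\cH+\sqrt\cH$. Let $\tau$ be the minimum of $T$ and the first time at which $\cH=1$. Let $\tilde\PP$ be the measure under which $\beta_n$ has the drift $K\langle g,e_n\rangle$ up to time $\tau$. Since $\langle Qg,g\rangle\le C_N$ up to that time, the Girsanov density is bounded in $L^2(\PP)$, uniformly in $v(0)$. Using $|\vartheta'|\le\vartheta$, we see that the drift of $\cH$ under $\tilde\PP$ is at most
$$
-\int\vartheta h_x^2\,dx+C\cH+C\int q\vartheta\,dx+12N\int q\sigma(v)^2h^2\,dx-K\langle Qg,g\rangle,
$$
where $C$ is independent of $N$ and $K$. Now $|\sigma(v)h|\le e^N|g|$ and
$$
\|g\|_V^2\le C_N\Big(\cH+\int\vartheta h_x^2\,dx+\|\bar v_x\|^2\Big).
$$
By \eqref{Ehrling} we can choose $K=K(N)$ so that the drift is at most $C\cH+C\int q\vartheta\,dx+\|\bar v_x\|^2/N$. The energy estimate bounds $\int_0^T\|\bar v_x\|^2\,dt$ in terms of $T$ and $K_0$. Gronwall's lemma now shows that $\tilde\E\cH(\tau)\to0$ as $N\to\infty$, uniformly in $v(0)$. For large $N$ the event in question has $\tilde\PP$-probability at least $\frac12$. The Cauchy--Schwarz inequality concludes the proof.
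\end{proof}

\begin{lemma}\label{lemPass}
Assume one of (a)--(c). For all $\delta',Y'>0$, every solution starting in $\cS$ almost surely hits
$$
\cO=\{v\in\cS:\|(\phi_{-Y'}-v)_+\|\le\delta'\}.
$$
\end{lemma}

\begin{proof}
Fix a small $\eta<\delta'$ and take $\delta,Y$ from Lemma \ref{lemLocal}. For all large $z_0$, that lemma applies to the solution $\underline v\le v$ starting from $v(0)\wedge\phi_{z_0}$. With probability at least $1-\eta$ we get
\begin{equation}\label{arrive}
\frac{z_0-Y}{c+m/2}\le\tau<\infty,\qquad\|\underline v(\tau)-\phi_Y\|\le\eta.
\end{equation}

Assume (a), so that $4\alpha:=c-3\eps^2/\lambda_->0$. Let $\xi(t)=(\xi_0-\alpha t)_+$ and $\ell(t)=\ell_{\xi(t)}(v(t))$. By \eqref{drifts} and \eqref{ItoTerm}, $\ell$ has drift at least $3\alpha-Ce^{-2\ell}$, and its quadratic variation has a bounded rate. Also $\ell(0)\to\infty$ as $\xi_0\to\infty$. For large $\xi_0$ we therefore have $\ell(t)\ge\alpha t$ for all $t$ with probability at least $1-\eta$. On this event $v(t)\to1$ in $L^2_{loc}$ at a deterministic rate. Now
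$$
(\phi_{-Y'}-v)_+\le(\phi_Y-v)_++(\phi_{-Y'}-\phi_Y)\wedge(1-v).
$$
For large $z_0$, \eqref{arrive} shows that $v(\tau)\in\cO$ with probability at least $1-2\eta$. Let $\eta\to0$.

Assume (b) or (c). By \eqref{energy}, a deterministic solution that starts within distance $\eta$ of $\phi_Y$, with $z(0)=Y$, satisfies $\|\tu(t)\|\le\eta e^{-\kappa t}$ and $\dot z\le-c/2$. So all these solutions satisfy $\|(\phi_{-Y'}-\bar v(T))_+\|\le\delta'/2$ at a common time $T$. Apply Lemma \ref{lemSupport} to $\underline v$ at time $\tau$. It shows that $v$ hits $\cO$ with probability at least $(1-\eta)p_0$, for every $v(0)\in\cS$. By the Markov property and L\'evy's zero-one law, this probability is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thTrace}]
Given $\eta\in(0,1)$, take $\delta,Y$ from Lemma \ref{lemLocal}. For $z_0$ sufficiently negative, the solution starting from $v(0)\vee\phi_{z_0}$ converges with probability at least $1-\eta$. By Lemma \ref{lemPass}, there is a finite stopping time at which $\|(\phi_{-Y}-v)_+\|\le\delta$. The solution started at that time from $v\wedge\phi_{-Y}$ also converges with probability at least $1-\eta$. These two solutions enclose $v$, and $\eta$ is arbitrary. Hence almost surely there is an integer $n$ such that the $H$-distance of $v(t,\cdot-ct)$ from
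$$
\cI_n=\{v:\phi_n\le v\le\phi_{-n}\}
$$
tends to $0$.

By Theorem \ref{thDet} there is $T=T(n)$ such that $\|\bar v(T)-\phi_{z(T)}\|\le\delta/2$ for every solution $\bar v$ of \eqref{Nag} starting in $\cI_n$. Here $|z(T)|\le(c+m/2)T$. By comparison, $\sigma(\bar v)^2\le C_ne^{-2|x|}$ on $[0,T]$. It\^o's formula and Gronwall's lemma give
\begin{multline*}
\E\big[\|v(t+T)-\bar v(T,\cdot+ct)\|^2\mid\cF_t\big]\\
\le C_n\Big(\|v(t)-\bar v(0,\cdot+ct)\|^2+\int q(x)e^{-2|x+ct|}\,dx\Big).
\end{multline*}
Take for $\bar v(0)$ the point of $\cI_n$ closest to $v(t,\cdot-ct)$. For $n$ as above, the right hand side tends to $0$. Lemma \ref{lemLocal}, applied at time $t+T$, shows that almost surely
$$
\liminf_{t\to\infty}\PP(v\text{ converges}\mid\cF_t)\ge1-\eta>0.
$$
By L\'evy's zero-one law, $v$ converges almost surely.
\end{proof}

\subsection{Translation invariant noise}

Now let $q(x,y)$ be a continuous function of $x-y$, and put $U(t)=v(t,\cdot+z(t))-\phi$. By L\'evy's characterization, $\tilde W(t)=\int_0^tdW(s,\cdot+z(s))$ has the law of $W$. The noise is moved into the frame of the wave in the same way in \cite{HH1}. Thus $U$ solves the autonomous equation
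\begin{equation}\label{frozen}
dU=\big[U_{xx}-cU_x+f(\phi+U)-f(\phi)-G(U)(\phi'+U_x)\big]\,dt+\sigma(\phi+U)\,d\tilde W,
\end{equation}
where $G(U)=m\langle U,\phi'\rangle$. Its coefficients are locally monotone, and they are coercive because $\langle U_x,U\rangle=0$. So it has a unique solution \cite[Theorem 1.1]{LR}, which is also unique in law \cite[Appendix E]{PR}. In particular, $U$ is a Markov process on $\cS-\phi$ that leaves $\cS_*-\phi$ invariant.

\begin{theorem}\label{thErgodic}
There is $\gamma=\gamma(a_0,m)>0$ such that the following holds for $\eps^2\le\gamma c$. The process $U$ has exactly one invariant probability measure $\pi$ on $\cS_*-\phi$, and $\int\|U\|^2\,d\pi\le C\eps^2$. There are constants $\bar c$ and $D\ge0$, with $|\bar c-c|\le C\eps^2$, such that for every $v(0)\in\cS_*$, as $t\to\infty$,
$$
U(t)\Rightarrow\pi\ \text{ in }H,\qquad\frac{z(t)}t\to-\bar c\ \text{ a.s.},\qquad\frac{z(t)+\bar ct}{\sqrt t}\Rightarrow\mathcal N(0,D).
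$$
\end{theorem}

\begin{proof}
We write $C_c$ for constants that may also depend on $c$. We regard $Z=(-A)\vee B$, evaluated at $\phi+U$, as a function of $U$. It is lower semicontinuous by Fatou's lemma.

Let $U_1,U_2$ solve \eqref{frozen} with the same $\tilde W$, and let $\Delta=U_1-U_2$. When we pair the difference of the drifts with $\Delta$, the linear part is controlled by \eqref{gap}. The remainder is at most
$$
C\int(|U_1|+|U_2|)\Delta^2\,dx+G(\Delta)\langle U_2,\Delta_x\rangle\le C(\|U_1\|+\|U_2\|)\|\Delta\|\|\Delta\|_V.
$$
For small $\gamma$ it follows that
\begin{equation}\label{contraction}
\exp\Big(\kappa t-C\int_0^t(\|U_1\|^2+\|U_2\|^2)\,ds\Big)\|\Delta(t)\|^2\quad\text{is a supermartingale.}
\end{equation}
In particular, $U$ is Feller on the closed set $\cS-\phi$. Put $\eta=\kappa/(4C)$, with the constants from \eqref{contraction}.

Take $\theta=2$ in \eqref{stochSystem}. A suitable combination $\cL=\|U\|^2+C'\cW+C''\cV/c$ satisfies
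$$
\cL(t)+\kappa\int_0^t\|U\|^2\,ds\le\cL(0)+C\eps^2t+M_t,\qquad d\langle M\rangle_t\le C_c(1+\cL)^2\,dt.
$$
The numbers $r,\rho$ and the periods do not depend on $\theta$. So $\cV^4$ and $\cW^4$ are at most $8$ times the corresponding functions for $\theta=8$. By \eqref{uZ} and \eqref{Ebound}, $\sup_t\E\cL(t)^4\le C_ce^{64Z(0)}$. The Burkholder--Davis--Gundy inequality gives $\E M_t^4\le C_ce^{64Z(0)}t^2$. For small $\gamma$ we conclude that
$$
\PP\Big(\int_0^t\|U\|^2\,ds>\eta t\Big)\le C_ce^{64Z(0)}(1+t)^{-2}.
$$
Together with \eqref{contraction} this yields
\begin{equation}\label{coupling}
\E\big(1\wedge\|\Delta(t)\|\big)\le C_c\big(e^{64Z(U_1(0))}+e^{64Z(U_2(0))}\big)(1+t)^{-2}.
\end{equation}

Apply \eqref{coupling} with $U_1(0)=U(0)$ and with $U_2(0)$ distributed as $U(t')$. By \eqref{moments} the bound is uniform in $t'$. So the laws of $U(t)$ are Cauchy in the Wasserstein metric of $1\wedge\|\cdot\|$. Their limit $\pi$ is invariant by the Feller property. Theorem \ref{thUniform} and lower semicontinuity give $\int\|U\|^2\,d\pi\le C\eps^2$ and $\int e^{128Z}\,d\pi<\infty$. In particular $\pi(\cS_*-\phi)=1$. By \eqref{coupling} the limit is the same for all $v(0)\in\cS_*$. Hence $\pi$ is the only invariant probability measure on $\cS_*-\phi$, and it is ergodic.

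Let $\bar G=\int G\,d\pi$ and $\bar c=c+\bar G$. The function $G$ is bounded and Lipschitz on $\cS-\phi$. By \eqref{coupling}, every solution can be coupled with the stationary one so that $\E\int_0^\infty|G(U_1)-G(U_2)|\,dt<\infty$. It thus suffices to prove the limit theorems for $z$ in the stationary case. There the law of large numbers is the ergodic theorem. By \eqref{coupling}, the integral $g(u)=\int_0^\infty(\E_uG(U(t))-\bar G)\,dt$ converges in $L^2(\pi)$. Consequently
$$
g(U(t))-g(U(0))-(z(t)+\bar ct)
$$
is a square integrable martingale with stationary ergodic increments. The central limit theorem for such martingales \cite{Bi} gives the last limit.

Finally, $Z_1$ and $Z_2$ have drifts at most $-G+C\eps^2$ and $G+C\eps^2$, and their expectations are bounded in time. Hence $|\bar G|\le C\eps^2$.
\end{proof}

\section{Optimality of the assumptions}\label{secOpt}

\noindent
We first show that the condition $\eps^2\le\gamma c$ in Theorem \ref{thUniform} has the right order. In the example the noise reverses the direction of invasion on a half-line, and this splits the front.

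\begin{proposition}\label{propSharp}
Let $\sigma(v)=v(1-v^2)$ on $[0,1]$, extended by zero, and $W=\alpha1_{(0,\infty)}\beta_1$, so that $\eps=2\alpha$. There are absolute constants $\Gamma,\alpha_0>0$ with the following property. If $0<\Gamma c\le\alpha^2\le\alpha_0^2$ and $L$ is large, then the solution with $v(0)=1_{[-4L,0]}+1_{[4L,\infty)}\in\cS_*$ satisfies
$$
\PP\Big(\inf_{y\in\R}\|v(t)-\phi_y\|^2\ge\frac L5+\frac{ct}{50}\ \text{ for all }t\ge0\Big)\ge\frac12.
$$
\end{proposition}

\begin{proof}
We may assume $c\le\frac12$. Let $\varrho(t)=L+ct/10$, and consider the two choices
$$
(p,\lambda,s)=(1-v,\lambda_-,\tanh(\cdot+2\varrho)),\qquad(v,\lambda_+,\tanh(\cdot-2\varrho)).
$$
For each of them put $X=\log I+\lambda\varrho$. Then $X(0)\le C-\lambda L$. We stop $X$ when it reaches $0$, and write $o(1)$ for terms that vanish uniformly as $L\to\infty$. The motion of $\varrho$ adds at most $3\lambda c/10$ to the drift of $X$.

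Suppose that $-\lambda\varrho/2\le X\le0$. Then $\mu$ has mass $o(1)$ on the half-line $(0,\infty)$ for the first choice, and on $(-\infty,0)$ for the second. Moreover, Theorem \ref{thFI}(i) applies with $\ell\ge L$. For the first choice, $X$ therefore has drift at most $-7\lambda c/10+o(1)$ and quadratic variation of rate $o(1)$. For the second choice the rate is at most $9\alpha^2$. By \eqref{ItoTerm} the drift is at most
\begin{equation}\label{driftX}
Cc-3\cD+\alpha^2\Big(3\mu\big((1-v^2)^2\big)-\frac92\mu(1-v^2)^2\Big)+o(1).
\end{equation}
Integrating $(v^{n+3}s\omega)_x$ over $\R$ gives, for $0\le n\le3$,
$$
(n+3)\mu(v^{n+1})=(n+3-\lambda)\mu(v^n)+O\big(\sqrt\cD+\mu(1-s^2)\big).
$$
With Theorem \ref{thFI}(i) we get $\mu(v^n)=\frac2{n+2}+O(c+\sqrt\cD)+o(1)$ for $n\le4$. The bracket in \eqref{driftX} thus equals $-\frac18+O(c+\sqrt\cD)+o(1)$. So the drift is at most $Cc-\alpha^2/8+C\alpha^4+o(1)$.

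For suitable $\Gamma,\alpha_0$ and large $L$, the drift of $e^{X/100}$ is therefore nonpositive in this range, for both choices. When $X<-\lambda\varrho/2$, it is at most $Ce^{-\lambda\varrho/200}$, whose time integral is $o(1)$. Hence with probability $1-o(1)$ neither process reaches $0$.

On this event, for all $t$, the integrals of $1-v$ over $\{|x+2\varrho|\le\varrho/2\}$ and of $v$ over $\{|x-2\varrho|\le\varrho/2\}$ are $o(1)$. Each $\phi_y$ is either at most $\frac12$ on the first interval or at least $\frac12$ on the second. So $\|v-\phi_y\|^2\ge\varrho/4-o(1)\ge\varrho/5$.
\end{proof}

\noindent
Next we show that the bound at each time in Theorem \ref{thUniform} cannot be replaced by a bound on the whole path, and that Theorem \ref{thTrace} has no analogue for general small noise when $c=0$.

\begin{proposition}\label{propExit}
Let $\sigma(v)=v(1-v)$ on $[0,1]$, extended by zero, $v(0)=\phi$ and $\alpha>0$.
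\begin{enumerate}[(i)]
\item Let $0\le c<1$, $W=\alpha1_{[-n,n]}\beta_1$ and $T=\inf\{t:\|\tu(t)\|>\frac1{10}\}$. Then $\PP(T<\infty)\to1$ as $n\to\infty$.
\item Let $c=0$ and $W=\alpha\operatorname{sign}(x)1_{[-n,n]}\beta_1$ with $n$ large. Then almost surely $v(t)$ does not converge in $H$ to a translate of $\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The process $X=\int v\phi_z'\,dx\in[0,1]$ has a drift that is bounded uniformly in $n$. Its diffusion coefficient is $\alpha\int_{-n}^n\sigma(v)\phi_z'\,dx$. We have $\sigma(\phi)=\phi'$, $\|\phi'\|^2=\frac16$ and $|\dot z|\le c+m/2$. So for fixed $t$ and large $n$ the coefficient is at least $\alpha/10$ up to time $T\wedge t$. It\^o's formula for $e^{KX}$, with $K=K(\alpha)$ large, gives $\E(T\wedge t)\le C_\alpha$. Hence $\limsup_n\PP(T=\infty)\le C_\alpha/t$ for every $t$.

(ii) By uniqueness, $v(t,-x)=1-v(t,x)$. So $z\equiv0$, and the only possible limit is $\phi$. Repeat the argument with $X=\int vg\,dx$, where $g\in C_c^\infty(\R)$ is close to $\operatorname{sign}(x)\phi'$ in $H$. It shows that after every integer time $v$ almost surely leaves the ball of radius $\frac1{10}$ around $\phi$.
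\end{proof}

\begin{remark}
In (i) the covariance has rank one and $\eps=\alpha$ for all $n$. The radius used in \cite[Theorem 3.1]{St1} is smaller than $\frac1{10}$, so that theorem would give $\PP(T<\infty)\le C\alpha^2$ for small $\alpha$. Its proof removes the factor $e^{\kappa_*(t\wedge T)/2}$ from an expectation, although this factor is random. Theorem \ref{thUniform} and Chebyshev's inequality give a valid bound of the same kind at every fixed time.
\end{remark}

\begin{remark}
Two questions remain open. We do not know whether Theorem \ref{thTrace} holds without any of (a)--(c). Also, the noise in Proposition \ref{propSharp} is not translation invariant, so a stationary wave may still exist for such noise when $\eps^2>\gamma c$, in particular when $c=0$.
\end{remark}

\section{Proof of Theorem \ref{thFI}}\label{secFI}

\noindent
We may assume that the dissipations involved are finite. We begin with two facts about the exponential weights.

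\begin{lemma}\label{lemExp}
Let $s=\pm1$. Then $|3\mu(p)-(3-\lambda)|\le3\sqrt\cD$. If $I\le K$ and $\cD\le1$, then $p^4\omega\le C_Ke^{-\lambda|x|/3}$.
\end{lemma}

\begin{proof}
We have $(p^3\omega)_x=s(3-\lambda-3p)p^3\omega+3p^2w\omega$. Integration over $\R$ gives the first assertion. Integration over a half-line gives $p^3\omega\le CK$. Hence $p^4\omega\le\omega\wedge C_K\omega^{-1/3}$.
\end{proof}

\noindent
We take $\delta_1\le\frac1{144}$, so that $\cD\le\delta_1$ implies $\mu(p)\ge\frac14$ for these weights. For the weight $\sech^\lambda(\cdot-\xi)$, the inequality $\sech x\ge e^{-|x|}$ gives
\begin{equation}\label{inner}
\int_{|x-\xi|\le\ell-N}p^3\,dx\le e^{-\lambda N}\qquad\text{for every }N>0.
\end{equation}

\begin{proof}[Proof of (i)]
Let $\xi=0$, $\varpi=(1-s^2)\omega$ and $E_n=\int p^n\varpi\,dx$. Then
$$
(p^4s\varpi)_x=\big(1+(1-\lambda)s^2-4s^2p\big)p^4\varpi+4p^3ws\varpi.
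$$
Since $\lambda\le\frac32$, integration gives
\begin{equation}\label{E4}
E_4\le8E_5+8\sqrt{E_5I\cD}\le200E_5+\tfrac1{12}I\cD.
\end{equation}
On an interval $J$ of length one,
$$
\sup_Jp^4\le\int_J(p^4+4p^3|p_x|)\,dx\le7\int_J(p^4+pw^2)\,dx.
$$
If $J\subset\{|x|\le\ell-N\}$, then $\int_Jp\,dx\le e^{-\lambda N/3}$ by \eqref{inner}. The weight $\varpi$ varies on $J$ by a factor of at most $e^4$. Therefore
$$
\int_Jp^5\varpi\,dx\le Ce^{-\lambda N/3}\int_J(p^4+pw^2)\varpi\,dx.
$$
Sum over all such intervals with integer endpoints. Outside them $|x|\ge\ell-N-1$, so $1-s^2\le C_Ne^{-2\ell}$. We obtain
$$
E_5\le Ce^{-\lambda N/3}(E_4+I\cD)+C_Ne^{-2\ell}I.
$$
For large $N$, \eqref{E4} now gives $E_4\le\frac13I\cD+Ce^{-2\ell}I$. This is the first inequality.

For the second one, integrate $(p^3s\omega\sech)_x$ in the same way. This gives
$$
\mu(\sech)\le6\mu(p\sech)+6\sqrt\cD\le6\sqrt{E_4/I}+6\sqrt\cD.
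$$
It remains to use $1-s^2\le\sech$ and the first inequality.
\end{proof}

\begin{proof}[Proof of (ii)]
Translate so that $A=0$. Then $I_A=I_A(\phi)$ is bounded above and below. Choose $N$ with $\mu_A([N,\infty))\le\frac1{20}$. Since $\mu_A(v)\ge\frac14$, there is $x_1\le N$ with $v(x_1)\ge\frac15$. Let $w=v_x-v(1-v)$. If $x_1\le x\le2L$ and $v\ge\frac1{10}$ on $[x_1,x]$, then
\begin{equation}\label{defect}
\int_{x_1}^x|w|\,dy\le(10I_A\cD_A)^{1/2}e^{\lambda_+x/2}\le C\sqrt{\delta_1}\,e^{-(2L-x)/2}.
\end{equation}
For small $\delta_1$ this is at most $\frac1{20}$. Since $v_x\ge w$, a continuity argument shows that $v\ge\frac1{10}$ on all of $[x_1,2L]$. So \eqref{defect} holds there.

The function $h=1-v$ solves $h_x=-vh-w$. Hence $h(x)\le e^{-(x-x_1)/10}+\frac1{20}\le\frac12$ on $[N+10,2L]$. On this interval we thus have $h_x\le-h/2+|w|$. By \eqref{defect},
$$
h(x)\le C\big(e^{-x/2}+e^{-(2L-x)/2}\big),\qquad0\le x\le2L.
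$$
For $x\le N+10$ this bound is trivial. Since $2a_0\le\lambda_-\le1$, we conclude that
$$
e^{\lambda_-(L-\ell_L)}\le2\int h^3\big(e^{\lambda_-x}\wedge e^{\lambda_-(2L-x)}\big)\,dx\le C.
$$
\end{proof}

\begin{proof}[Proof of (iii)]
Translate so that $B=0$, and let $p=1-v$. By Lemma \ref{lemExp}, $\int p^4\omega\,dx\ge I_B(\phi)/4$ and $p^4\omega\le Ce^{-\lambda_-|x|/3}$. So there is a constant $N$ with $\int_{-N}^Np^3\,dx\ge\kappa$. It follows that $I_\xi\ge\kappa e^{-\lambda_-(|\xi|+N)}$.
\end{proof}

\begin{proof}[Proof of (iv)]
Choose $N$ with $e^{-\lambda_-N}\le\frac18$, and let $\ell_\xi\ge N+1$. By \eqref{inner}, the integral of $(1-v)^3$ over $J=\xi-\ell_\xi+[N,N+1]$ is at most $\frac18$. Jensen's inequality gives $\int_Jv^3\,dx\ge\frac18$. Hence $I_A\ge\frac18e^{-\lambda_+(\xi-\ell_\xi+N+1)}$, that is, $A\le\xi-\ell_\xi+C$.
\end{proof}

\begin{proof}[Proof of (v)]
Otherwise there are $c_n\to c\in[0,1-2a_0]$ and $v_n$ with $A(v_n)=0$, $r\le B(v_n)\le R_0$ and $\cD_A+\cD_B\to0$. The two dissipations contain the same $w^2$, with the factors $v_n$ and $1-v_n$. Hence $(v_n)_x-v_n(1-v_n)\to0$ in $L^2_{loc}$. A subsequence of $(v_n)$ converges locally uniformly to a solution of $v_x=v(1-v)$. By Fatou's lemma, $I_A$ and $I_B$ are finite at the limit, which is therefore a wave $\phi_y$.

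By Lemma \ref{lemExp} and dominated convergence, $\int p_n^4\omega_n\,dx$ converges to the corresponding integral for $\phi_y$, for both edges. The same lemma gives
$$
(3-\lambda_n)I(v_n)=3\int p_n^4\omega_n\,dx+o(1),
$$
and this relation is exact for $\phi_y$. So both edges of $v_n$ converge to $y$. This contradicts $R(v_n)\ge r$.
\end{proof}

\end{document}
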